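\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PO}{\mathbb{P}\Omega}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\Pro}{\mathcal{P}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Contractive Barycenters]{Contractive Barycenters in Hilbert and Thompson Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an open normal cone in a real Banach space. We prove that the Hilbert geometry of $\Omega$ carries a contractive barycentric map if and only if $\Omega$ is the cone of positive invertible elements of a JB-algebra, and that the same is true for the Thompson metric. A contractive mean of two variables already suffices, and such a mean must be the geometric mean. This determines the nonpositively curved Hilbert geometries, and extends the theorem of Kelly and Straus to domains that need not be strictly convex or finite dimensional. A key step is a converse to Loewner's theorem: if one non-affine $C^3$ function acts monotonically on a complete order unit space, then the space is a JB-algebra. In the other direction, we construct the monotonic contractive Karcher barycenter on every JB-algebra.
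\end{abstract}

\maketitle

\section{Introduction}
A contractive barycentric map on a metric space $M$, in the sense of K.-T. Sturm \cite{St}, is a $1$-Lipschitz retraction of the Wasserstein space $\Pro^1(M)$ onto $M$. Its existence is a weak form of nonpositive curvature that does not require unique geodesics: for complete $M$ it is equivalent to the existence of a conical geodesic bicombing \cite{Ba,DL}. The leading example in operator theory is the Karcher barycenter on the positive cone of a $C^*$-algebra with the Thompson metric \cite{LL14,LL17,LP,La2}. In \cite{La} J. Lawson showed that on an \emph{arbitrary} open normal cone $\Omega$, every monotonic contractive intrinsic mean extends to a barycentric map that is monotonic for the stochastic order. This leaves open which cones carry such means at all.

In this paper we answer that question for both of the classical metrics of a cone. Our main result, Theorem \ref{T:main}, states that the following are equivalent: the Hilbert metric on the rays of $\Omega$ admits a contractive barycentric map; the Thompson metric on $\Omega$ admits one; $\Omega$ is the positive cone of a JB-algebra. We assume no smoothness, no invariance under automorphisms, and no restriction on the dimension. In particular, the Hilbert metric of a bounded convex domain in $\R^n$ admits a conical bicombing exactly when the cone over the domain is symmetric.

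The Jordan product is recovered from the second order term of the mean at the diagonal. The first difficulty is that a Lipschitz map need not have such a term. Section \ref{S:loewner} obtains it from monotonicity by a minimax argument, and this yields a converse to Loewner's theorem on operator monotone functions. The Thompson metric is then treated in Section \ref{S:thompson}. The Hilbert metric is harder, because contractivity controls only the sum of two gauges and gives no direct access to the order. In Section \ref{S:hilbert} we first find Jordan structures on certain faces of the bidual cone, and then assemble them by a third order argument.

There is a good deal of related work. Convexity of the Thompson metric along the usual geodesics is due to G. Corach, H. Porta and L. Recht \cite{CPR} for $C^*$-algebras, and to Lawson and Y. Lim \cite{LL07} for JB-algebras. P. Kelly and E. Straus \cite{KS} proved that a finite dimensional Hilbert geometry with unique geodesics and nonpositive Busemann curvature is an ellipsoid. For general cones, R. Nussbaum and C. Walsh \cite{NW} established a weaker inequality that gives a bounded bicombing. S. Ivanov and A. Lytchak \cite{IL} showed that smooth Busemann convex Finsler metrics are Berwald. Lemma \ref{L:mod} is analogous to their result, but our spaces lie outside its scope. Finally, Walsh \cite{Wa} in finite dimensions, and M. Roelands and S. Tiersma \cite{RT} in general, characterized JB-algebras by the existence of a gauge-reversing bijection. There an isometry of the cone is given at the outset, whereas here only an inequality is available.

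\section{Preliminaries}
Throughout, $V\neq 0$ is a real Banach space and $\Omega\subseteq V$ is a nonempty open convex cone whose closure is a normal cone. We write $x\leq y$ if $y-x\in\overline\Omega$. Each $x\in\Omega$ defines an equivalent norm $\|v\|_x=\inf\{t>0:-tx\leq v\leq tx\}$. We fix $e\in\Omega$ and use the norm $\|\cdot\|=\|\cdot\|_e$. Thus $(V,e)$ is an arbitrary complete order unit space.

Let $K$ be the weak* compact convex set of \emph{states}, the positive functionals with $\phi(e)=1$. The states determine the order, and the dual unit ball is the convex hull of $K\cup -K$; see \cite{Al}. We regard $v\in V$ as a function on $K$ and write $\max v$, $\min v$, and $\osc v=\max v-\min v$. A state at which $v$ attains its maximum or its minimum is called a \emph{peak state} of $v$.

For $x,y\in\Omega$ put
$$M(x/y)=\inf\{t>0:x\leq ty\}=\max_{\phi\in K}\frac{\phi(x)}{\phi(y)},\qquad F(x,y)=\log M(x/y).$$
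The function $F$ satisfies the triangle inequality. The \emph{Thompson} and \emph{Hilbert} metrics are
$$d_T(x,y)=\max\{F(x,y),F(y,x)\},\qquad d_H(x,y)=F(x,y)+F(y,x).$$
The first is a complete metric on $\Omega$ that induces the norm topology \cite{Th}. The second is a pseudometric on $\Omega$ and a metric on the set $\PO$ of rays. For any state $\omega$ we may identify $\PO$ with the slice $\{x\in\Omega:\omega(x)=1\}$, on which $d_T\leq d_H\leq 2d_T$. The Hilbert geometry of a bounded convex domain in a Banach space is $(\PO,d_H)$, where $\Omega$ is the cone over the domain.

For a metric space $(M,d)$, let $\Pro^1(M)$ be the set of Borel probability measures that have finite first moment and are concentrated on a closed separable subset. The Wasserstein distance $d^W(\mu,\nu)$ is the infimum of $\int d(x,y)\,d\pi$ over all couplings $\pi$ of $\mu$ and $\nu$.

\begin{definition}
A \emph{contractive barycentric map} is a map $\beta:\Pro^1(M)\to M$ with $\beta(\delta_x)=x$ and $d(\beta(\mu),\beta(\nu))\leq d^W(\mu,\nu)$. A \emph{$2$-mean} is a map $G:M\times M\to M$ with $G(x,x)=x$. It is \emph{contractive} if
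$$d(G(x,y),G(x',y'))\leq \tfrac12 d(x,x')+\tfrac12 d(y,y').$$
We do not require $G$ to be symmetric, and we use the same terms for pseudometrics.
\end{definition}

A contractive $2$-mean on $\PO$ lifts uniquely to a $d_H$-contractive $2$-mean $G$ on $\Omega$ that is \emph{normalized} by $F(G(x,y),y)=\frac12F(x,y)$. This lift is continuous.

\begin{lemma}\label{L:norm}
If $G$ is a normalized $d_H$-contractive $2$-mean and $m=G(x,y)$, then
$$F(x,m)=F(m,y)=\tfrac12F(x,y),\qquad F(y,m)=F(m,x)=\tfrac12F(y,x).$$
\end{lemma}

\begin{proof}
Comparison with $G(x,x)$ and $G(y,y)$ shows that $d_H(x,m)$ and $d_H(m,y)$ are at most $\frac12d_H(x,y)$. On the other hand, $F(x,y)\leq F(x,m)+F(m,y)$ and $F(y,x)\leq F(y,m)+F(m,x)$. Adding these, we see that all four inequalities are equalities. The normalization now determines the four terms.
\end{proof}

A \emph{JB-algebra} is a real Banach space with a commutative bilinear product satisfying $a(a^2b)=a^2(ab)$, $\|ab\|\leq\|a\|\|b\|$, and $\|a\|^2=\|a^2\|\leq\|a^2+b^2\|$. We call $\Omega$ a \emph{JB-cone} if $V$ has such a product with identity $e$ and with $\overline\Omega$ as its set of squares. We need three standard facts.
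\begin{itemize}
\item[(J1)] A complete order unit space with a Jordan product, for which $e$ is the identity and $-e\leq a\leq e$ implies $0\leq a^2\leq e$, is a JB-algebra with the given order \cite[Theorem 1.11]{AS}.
\item[(J2)] The closed subalgebra generated by $e$ and two elements of a JB-algebra is isometrically isomorphic to a Jordan algebra of self-adjoint operators on a Hilbert space \cite[Theorem 7.2.5]{HS}.
\item[(J3)] For $x\in\Omega$, the map $U_xy=2x(xy)-x^2y$ is a linear order automorphism with inverse $U_{x^{-1}}$ \cite[Chapter 1]{AS}.
\end{itemize}
By (J3), being a JB-cone does not depend on the choice of $e$. In a JB-cone put
$$x\#_ty=U_{x^{1/2}}\big((U_{x^{-1/2}}y)^t\big)\quad(0\leq t\leq1),\qquad x\#y=x\#_{1/2}y.$$
By (J2), inversion reverses the order, $y\mapsto y^t$ preserves it, and $x\#_ty=y\#_{1-t}x$. Hence $\#_t$ is monotonic in each variable, and by homogeneity (cf.\ \cite{LL07})
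\begin{equation}\label{E:convex}
F(x\#_ty,x'\#_ty')\leq(1-t)F(x,x')+tF(y,y').
\end{equation}

\section{Recognizing a Jordan Square}
We start with an infinitesimal form of the Mazur--Ulam theorem. A functional $\xi$ \emph{norms} $u$ if $\|\xi\|=1$ and $\xi(u)=\|u\|$.

\begin{lemma}\label{L:MU}
Let $X$ be a real Banach space and let $Y:X\to X$ be continuous. Suppose that $\xi(Y(h+u)-Y(h))=0$ whenever $h,u\in X$ and $\xi$ norms $u$. Then $Y$ is affine. If $Y$ is also even, it is constant.
\end{lemma}

\begin{proof}
Martin's theorem \cite{Ma} states that if a continuous vector field satisfies the hypothesis with $\leq 0$ in place of $=0$, then its initial value problems have unique solutions on $[0,\infty)$ and the solution maps are nonexpansive. This applies to both $Y$ and $-Y$, and by uniqueness their solution maps are mutually inverse. The flow $\Phi_t$ of $Y$ therefore consists of surjective isometries, which are affine by the Mazur--Ulam theorem. So is the pointwise limit $Y=\lim_{t\to0}(\Phi_t-\mathrm{id})/t$.
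\end{proof}

\begin{definition}
A \emph{square map} on $V$ is a continuous even map $Q:V\to V$ with $Q(0)=0$ such that, for all $h\in V$,
\begin{itemize}
\item[(Q1)] $Q(h+re)=Q(h)+2rh+r^2e$ for $r\in\R$;
\item[(Q2)] $\phi(Q(h+u))=\phi(Q(h))$ whenever $u\geq0$, $\phi\in K$, and $\phi(u)=0$.
\end{itemize}
\end{definition}

The next proof uses order derivations, an idea that goes back to Connes \cite{Co}; see also \cite{AS}. For the algebraic theory of the identity (\ref{E:almost}), see \cite{HP}.

\begin{proposition}\label{P:square}
There is at most one square map $Q$ on $V$. If one exists, then $\Omega$ is a JB-cone for a product with $h^2=Q(h)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the product.} Let $Y:V\to V$ be continuous and even, invariant under translation by $\R e$, and subject to (Q2). Then $\phi(Y(h+u)-Y(h))=0$ for every peak state $\phi$ of $u$. For a minimizing state, apply (Q2) to $u-\phi(u)e$; for a maximizing state, interchange $h$ and $h+u$. A functional that norms $u$ is a linear combination of peak states of $u$, so $Y$ is constant by Lemma \ref{L:MU}.

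Applied to the difference of two square maps, this proves uniqueness. Applied to $Y(h)=Q(h+a)+Q(h-a)-2Q(h)$, it gives the parallelogram law $Y(h)=2Q(a)$. By polarization and continuity, $Q(h)=h^2$ for a bounded commutative bilinear product. By (Q1) its identity is $e$, and by (Q2)
\begin{equation}\label{E:peak}
\phi(hu)=\phi(h)\phi(u)\quad\text{for all $h$, if $\phi$ is a peak state of $u$.}
\end{equation}

\emph{Step 2: derivations.} Let $L_hu=hu$. Suppose that $|t|$ is small and $u-tL_hu\geq0$. At a state $\phi$ minimizing $u$, equation (\ref{E:peak}) gives $\phi(u)(1-t\phi(h))\geq0$, and so $u\geq0$. Thus $(I-tL_h)^{-1}$ is a positive map. It follows that $\exp(tL_h)=\lim_n(I-tL_h/n)^{-n}$ is positive for every real $t$.

By the commutator product formula, $\exp(t[L_a,L_b])$ is also positive for every real $t$. It fixes $e$, since $[L_a,L_b]e=0$. It is therefore a unital order automorphism, and in particular an isometry. By uniqueness of $Q$ it preserves the product. Hence each $[L_a,L_b]$ is a derivation.

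\emph{Step 3: the Jordan identity.} Write $x^3=xx^2$. The relation $[L_y,L_x](x^2)=2x\,[L_y,L_x]x$, valid for all $y$, says that
\begin{equation}\label{E:almost}
L_{x^3}=3L_xL_{x^2}-2L_x^3.
\end{equation}
Put $\delta=[L_x,L_{x^2}]$ and $z=\delta x$. By (\ref{E:almost}), $L_x\delta=\frac13[L_x,L_{x^3}]$ is a derivation. Applying it to a product $ax$ gives
$$x\big((\delta a)x+az\big)=(x\,\delta a)x+a(xz),$$
that is, $x(az)=a(xz)$. The choice $a=x^2$ yields $\delta z=0$. Thus $\exp(t\delta)x=x+tz$. Since this is bounded in $t$, we get $z=0$.

We have shown that $xx^3=x^2x^2$ for all $x$. Differentiating in $x$ gives
$$L_{x^3}+L_xL_{x^2}+2L_x^3=4L_{x^2}L_x.$$
Together with (\ref{E:almost}), this is the Jordan identity $L_xL_{x^2}=L_{x^2}L_x$. In particular, powers associate.

\emph{Step 4: the order.} Let $-e\leq h\leq e$. The curves $\exp(-t)\exp(\pm tL_h)e$ have derivatives $\exp(-t)\exp(\pm tL_h)(\pm h-e)\leq0$. Hence $0\leq\exp(\pm tL_h)e\leq\exp(t)e$ for $t\geq0$. Let $\phi$ be a peak state of $h^2$ and put $c=\phi(h^2)$. Then $\phi(h^{2n})=c^n$ by (\ref{E:peak}), and therefore
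$$0\leq\sum_{n=0}^\infty\frac{c^nt^{2n}}{(2n)!}\leq\exp(t)\qquad(t\geq0).$$
This forces $0\leq c\leq1$. Thus $0\leq h^2\leq e$, and (J1) applies.
\end{proof}

\section{A Converse to Loewner's Theorem}\label{S:loewner}
A general order unit space has no functional calculus. However, the two ends $\min x$ and $\max x$ of the spectrum still make sense, and we only ask a map to behave correctly there.

\begin{definition}
Let $f$ be a real function on an open interval $J$. A \emph{monotonic lift} of $f$ is an order preserving map
$$S:\{x\in V:\min x,\max x\in J\}\to V$$
such that $\phi(Sx)=f(\phi(x))$ whenever $\phi$ is a peak state of $x$.
\end{definition}

No continuity of $S$ is assumed. By (J2), every operator monotone function has a monotonic lift to every JB-algebra.

\begin{theorem}\label{T:loewner}
If some non-affine $C^3$ function has a monotonic lift to $V$, then $\Omega$ is a JB-cone.
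\end{theorem}

\begin{proof}
We have $S(se)=f(s)e$, so $f$ is nondecreasing. We may translate the variable and the values, replace $S(x)$ by $-S(-x)$, and multiply $S$ by a positive constant. We may thus assume that $0\in J$ and $f(s)=cs+s^2+O(|s|^3)$. For small $t\neq0$ put
$$R_t(h)=\frac{S(th)-cth}{t^2},\qquad R_t^r(h)=R_t(h+re)-2rh-r^2e.$$
In Steps 1 and 2 we take $\|h\|\leq1/8$ and $|r|,|r'|\leq1$.

\emph{Step 1: comparison with a two-point distribution.} Fix any state $\phi$, and let
$$D=\{a\in V:0\leq a\leq e,\ \phi(a)=0\}.$$
For $a\in D$ and small real $\alpha,t$, the element $S(\alpha e+ta)$ lies between $f(\alpha)e$ and $f(\alpha+t)e$, and its value at $\phi$ is $f(\alpha)$. Hence
\begin{equation}\label{E:D}
S(\alpha e+ta)=f(\alpha)e+\big(f(\alpha+t)-f(\alpha)\big)a'\quad\text{for some }a'\in D.
\end{equation}

Let $\lambda=\inf_{a\in D}\max(h-a)$, so that $\phi(h)\leq\lambda\leq\max h$. The function $\chi(h-a)$ is affine in $a\in D$, and is affine and continuous in $\chi$ on the compact convex set $K$. By the minimax theorem \cite{Fa} there is a state $\psi$ with
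$$\psi(h)=\lambda+\theta,\qquad\text{where }\theta=\sup_{a\in D}\psi(a).$$
In particular, $0\leq\theta\leq\psi(h)-\phi(h)\leq1/4$.

For each $\ve>0$ there is $a\in D$ with $h+re\leq(\lambda+r+\ve)e+a$. We multiply this by a small $t>0$, apply $S$, use (\ref{E:D}), evaluate at $\psi$, and let $\ve\to0$. The result is
$$\psi\big(S(t(h+re))\big)\leq(1-\theta)f\big(t(\lambda+r)\big)+\theta f\big(t(\lambda+r+1)\big).$$
For $t<0$ the same argument gives the reverse inequality, since the coefficient of $a'$ in (\ref{E:D}) is then nonpositive. With $\kappa=(1-\theta)\lambda^2+\theta(\lambda+1)^2$, the right side equals
$$ct\,(\psi(h)+r)+t^2\big(\kappa+2r\psi(h)+r^2\big)+O(|t|^3).$$
So there are constants $C,t_0>0$, depending only on $f$, such that
\begin{equation}\label{E:twosided}
\psi(R_t^r(h))\leq\kappa+Ct,\qquad\psi(R_{-s}^{r'}(h))\geq\kappa-Cs\qquad(0<s,t<t_0).
\end{equation}

\emph{Step 2: a norm estimate.} Fix $s,t,r,r'$ and let $w=R_{-s}^{r'}(h)-R_t^r(h)$. Apply Step 1 with a state $\phi$ that minimizes $w$. Then $w-(\min w)e\in(\osc w)D$, and (\ref{E:twosided}) gives
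$$-C(s+t)\leq\psi(w)\leq\min w+\theta\osc w\leq\min w+\tfrac12\|w\|.$$
Since $R_{-t}^{-r}(-h)=R_t^r(h)$, replacing $(h,r,r',s,t)$ by $(-h,-r',-r,t,s)$ changes $w$ into $-w$. So $-\min w$ and $\max w$ are both at most $\frac12\|w\|+C(s+t)$, and
\begin{equation}\label{E:cauchy}
\|R_{-s}^{r'}(h)-R_t^r(h)\|\leq2C(s+t).
\end{equation}

\emph{Step 3: the square map.} By (\ref{E:cauchy}) and the identity $R_t(\rho h)=\rho^2R_{\rho t}(h)$, the two-sided limit $Q(h)=\lim_{t\to0}R_t(h)$ exists for every $h\in V$. It satisfies $Q(\rho h)=\rho^2Q(h)$ for real $\rho$, and
\begin{equation}\label{E:expand}
S(th)=cth+t^2Q(h)+O(|t|^3)
\end{equation}
uniformly on bounded sets. Property (Q1) follows from (\ref{E:cauchy}) with $r'=0$, and scaling.

If $u\geq0$ and $\phi(u)=0$, then $\phi(R_t(h+u)-R_t(h))$ is nonnegative for $t>0$ and nonpositive for $t<0$. This gives (Q2).

Finally, let $h,h'$ lie in a bounded set, with $\|h-h'\|=t^2$ and $t>0$ small. Then $S(th')\leq S(t(h+t^2e))$. By (\ref{E:expand}) and (Q1), $Q(h')\leq Q(h)+O(t)e$. By symmetry $Q$ is continuous, and Proposition \ref{P:square} completes the proof.
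\end{proof}

\section{The Thompson Metric}\label{S:thompson}
\begin{definition}
A point $m\in\Omega$ is a \emph{gauge midpoint} of $x,y\in\Omega$ if for all $z\in\Omega$
$$F(m,z)\leq\tfrac12F(x,z)+\tfrac12F(y,z),\qquad F(z,m)\leq\tfrac12F(z,x)+\tfrac12F(z,y).$$
\end{definition}

\begin{lemma}\label{L:root}
Suppose that $S:\Omega\to\Omega$ is order preserving and that $Sx$ is a gauge midpoint of $x$ and $e$ for each $x$. Then $\Omega$ is a JB-cone.
\end{lemma}

\begin{proof}
The choices $z=e$ and $z=x$ give
\begin{equation}\label{E:bounds}
\sqrt{\min x}\;e\leq Sx\leq\sqrt{\max x}\;e,\qquad\frac{x}{\sqrt{\max x}}\leq Sx\leq\frac{x}{\sqrt{\min x}}.
\end{equation}
So $S$ is a monotonic lift of the square root, and Theorem \ref{T:loewner} applies.
\end{proof}

\begin{lemma}\label{L:unique}
In a JB-cone the only gauge midpoint of $x$ and $y$ is $x\#y$.
\end{lemma}

\begin{proof}
By (J3) we may assume $y=e$. Let $m$ be a gauge midpoint and let $\phi$ be an extreme point of $K$. At an extreme point, a continuous function on $K$ equals the infimum of its continuous affine majorants \cite[Proposition I.4.1]{Al}. Hence for $\ve>0$ there is $z\in V$ with $z\geq x/\phi(x)$, $z\geq e$, and $\phi(z)\leq1+\ve$. The first gauge inequality gives $m\leq\sqrt{\phi(x)}\,z$. Thus $\phi(m)\leq\sqrt{\phi(x)}$, and by the Krein--Milman theorem
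$$m\leq\tfrac12(t^{-1}x+te)\qquad(t>0).$$
Since $F(a^{-1},b^{-1})=F(b,a)$, the element $m^{-1}$ is a gauge midpoint of $x^{-1}$ and $e$. So also $m^{-1}\leq\frac12(tx^{-1}+t^{-1}e)$.

By (J2) we may regard $m$ and $v=x^{1/2}$ as operators on a Hilbert space. For $w=m-v$ the two bounds give
$$-\frac{(v-t)^2}{2t}\leq-\frac{v(v-t)^2}{v^2+t^2}\leq w\leq\frac{(v-t)^2}{2t}.$$
Therefore $|\langle w\xi,\eta\rangle|\leq\|(v-t)\xi\|\,\|(v-t)\eta\|/2t$ for all vectors $\xi,\eta$. Divide $[\min v,\max v]$ into $n$ equal intervals, and let $E_1,\dots,E_n$ be the corresponding spectral projections of $v$. Taking $t$ in the $j$th interval gives $\|wE_j\|\leq C/n$, where $C$ depends only on $v$. Then $\|w\|^2=\|\sum_jwE_jw\|\leq C^2/n$ for every $n$, so $w=0$.
\end{proof}

To produce order preserving maps we shall take weak* limits. The bidual $W=V^{**}$ is a complete order unit space with unit $e$, ordered pointwise on $K$, and its order intervals are weak* compact. Let $\tO$ be its open cone. On $\tO$ we have $M(x/y)=\sup_{\phi\in K}\phi(x)/\phi(y)$. Thus $F$, $d_T$, and $d_H$ extend the corresponding functions on $\Omega$ and are jointly weak* lower semicontinuous. The following argument is modeled on the principle of local reflexivity.

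\begin{lemma}\label{L:bidual}
Let $G$ be a $2$-mean on $\Omega$ that is either $d_T$-contractive, or normalized and $d_H$-contractive. Then $G$ extends to a $2$-mean of the same kind on $\tO$.
\end{lemma}

\begin{proof}
Let $X\subseteq\tO$ be finite with $e\in X$, let $\ve>0$, and let $N$ be a convex weak* open neighborhood of $0$ in $W$. Consider the convex set $\mathcal C$ of families $(v_x)\in V^X$ with $v_x\in x+N$ for all $x\in X$, and $v_x=x$ for $x\in X\cap V$. The family $(x)_{x\in X}$ lies in the weak* closure of $\mathcal C$. We claim that some member of $\mathcal C$ satisfies
\begin{equation}\label{E:helly}
(1+\ve)M(x/y)v_y-v_x\in\Omega\qquad(x,y\in X).
\end{equation}
Otherwise the Hahn--Banach theorem provides positive functionals $\zeta_{xy}\in V^*$, not all zero, such that
$$\sum_{x,y}\zeta_{xy}\big((1+\ve)M(x/y)v_y-v_x\big)\leq0\quad\text{on }\mathcal C.$$
By weak* continuity this persists for $v_x=x$. That is impossible, because each $(1+\ve)M(x/y)y-x$ lies in $\tO$. The claim follows.

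Since $v_e=e$, condition (\ref{E:helly}) implies $v_x\in\Omega$ and $F(v_x,v_y)\leq F(x,y)+\ve$. Choose such a family for each triple $(X,\ve,N)$, and take an ultrafilter containing the tails of the directed set of triples. Define $\widetilde G(x,y)$ as the weak* limit of $G(v_x,v_y)$. The limit exists in $\tO$, since in both cases $d_T(G(a,b),b)\leq\frac12d_T(a,b)$. The map $\widetilde G$ extends $G$. It is a $2$-mean because $v_x\to x$, and it is contractive by lower semicontinuity. In the Hilbert case we finally rescale its values to normalize it, which changes nothing on $\Omega$.
\end{proof}

\begin{theorem}\label{T:thompson}
If $(\Omega,d_T)$ has a contractive $2$-mean $G$, then $\Omega$ is a JB-cone and $G(x,y)=x\#y$.
\end{theorem}

\begin{proof}
Extend $G$ to $\tO$. For $x,y,z\in\tO$ and sufficiently small $s>0$,
$$F(G(x,y),sz)\leq\tfrac12d_T(x,sz)+\tfrac12d_T(y,sz)=\tfrac12F(x,sz)+\tfrac12F(y,sz).$$
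The terms $\log s$ cancel, and we obtain the first gauge inequality. Large $s$ gives the second. So $G(x,y)$ is a gauge midpoint of $x$ and $y$.

It follows that $S_sx=s^{-1/2}G(sx,e)$ is a gauge midpoint of $x$ and $e$ for every $s>0$. The set of these midpoints is defined by order inequalities, and it is weak* compact by (\ref{E:bounds}). Let $Sx$ be the weak* limit of $S_sx$ along a fixed ultrafilter tending to $\infty$.

If $x\leq x'$ and $s/t$ is large enough, then
$$F(G(sx,e),G(tx',e))\leq\tfrac12d_T(sx,tx')=\tfrac12F(sx,tx')\leq\tfrac12\log(s/t).$$
This means that $S_sx\leq S_tx'$. Taking the limit first in $s$ and then in $t$, we get $Sx\leq Sx'$. By Lemma \ref{L:root}, $W$ is a JB-algebra, and by Lemma \ref{L:unique}, $G(x,y)=x\#y$.

For $u\in V$ and small $t$ we now have $(e+tu)^{1/2}=G(e+tu,e)\in V$. The second Taylor coefficient shows that $u^2\in V$. Thus $V$ is a closed unital subalgebra of $W$.
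\end{proof}

\section{The Hilbert Metric}\label{S:hilbert}
\emph{In this section $G$ is a normalized $d_H$-contractive $2$-mean on $\Omega$, extended to $\tO$ by Lemma \ref{L:bidual}.} We first separate the two halves of $d_H$ on the face of the bidual cone that is annihilated by a state.

\begin{proposition}\label{P:face}
Let $\psi\in K$, and put
$$P=\{a\in W:a\geq0,\ \psi(a)=0\},\qquad A=\R e+P-P.$$
With the order inherited from $W$, the space $A$ is a JB-algebra with identity $e$, and $\psi$ is multiplicative on $A$. If $x,y\in A\cap\tO$ and $x-\rho y\in P\cup-P$ for some $\rho>0$, then $G(x,y)=x\#y$ in $A$.
\end{proposition}

\begin{proof}
The case $P=\{0\}$ is trivial, so we exclude it. We begin with a consequence of Lemma \ref{L:norm}: for $x,y\in\tO$,
\begin{equation}\label{E:faceG}
x-\rho y\in\pm P\quad\Longrightarrow\quad G(x,y)-\sqrt\rho\,y\in\pm P.
\end{equation}
Indeed, $\rho$ is then $1/M(y/x)$ or $M(x/y)$, according to the sign. So $G(x,y)$ lies between $\sqrt\rho\,y$ and $x/\sqrt\rho$, and these two elements have the same value at $\psi$.

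\emph{Step 1: a square root on $P$.} For $a\in P$ let $Sa$ be the weak* limit of $G(a+\ve e,e)$ along a fixed ultrafilter with $\ve\downarrow0$. By Lemma \ref{L:norm},
$$\frac{a+\ve e}{\sqrt{\|a\|+\ve}}\leq G(a+\ve e,e)\leq\sqrt{\|a\|+\ve}\;e,$$
and by (\ref{E:faceG}) the middle term has value $\sqrt\ve$ at $\psi$. Hence $Sa\in P$, and $a\leq Sa\leq e$ whenever $a\leq e$.

Write $a\sim a'$ if each is bounded above by a positive multiple of the other. We claim that for $a,a'\in P$ and $s>0$,
\begin{equation}\label{E:mono}
a\sim a',\quad a\leq sa'\quad\Longrightarrow\quad Sa\leq\sqrt s\,Sa'.
\end{equation}
Let $x=a+\ve e$, $x'=a'+\ve'e$, $m=G(x,e)$, and $m'=G(x',e)$. If $\ve'/\ve$ is large, then $x\leq sx'$ and $x'\leq(\ve'/\ve)x$, so
$$F(m,m')+F(m',m)\leq\tfrac12\log s+\tfrac12\log(\ve'/\ve).$$
Evaluation at $\psi$ shows that $F(m',m)\geq\frac12\log(\ve'/\ve)$. Hence $m\leq\sqrt s\,m'$. Taking the limit first in $\ve$ and then in $\ve'$ proves (\ref{E:mono}). In particular, $S$ preserves the relation $\sim$.

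\emph{Step 2: a unit for the face.} We show that $D=\{a\in P:a\leq e\}$ is upward directed. Given $a_1,a_2\in D$, let $c=(a_1+a_2)/2$. The iterates $S^nc$ increase to a weak* limit $r\in D$. For $0<\delta<1$ the element $b=(1-\delta)a_i+\delta c$ of $D$ satisfies $\delta c\leq b\leq2c$. By (\ref{E:mono}),
$$b\leq S^nb\leq2^{1/2^n}S^nc\leq2^{1/2^n}r.$$
Letting $n\to\infty$ and $\delta\to0$ gives $a_i\leq r$. Being directed and weak* compact, $D$ has a greatest element $q$.

The space $W_q=P-P$ has positive cone $P$ and order unit $q$. It is complete in its order unit norm, since the unit ball $[-q,q]$ is closed and bounded in $W$. Denote its open cone by $\Omega_q$ and its function $F$ by $F_q$. With $p=e-q$ we have $\psi(p)=1$ and $A=W_q\oplus\R p$.

This is an ordered direct sum. Suppose that $a\in W_q$ and $a+sp\geq0$. Evaluation at $\psi$ gives $s\geq0$. For large $N$ we have $Nq-a\in P$ and $Nq-a\leq Nq+sp\leq Ne$. By the choice of $q$ it follows that $Nq-a\leq Nq$, so $a\geq0$. Consequently, on $A\cap\tO$,
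\begin{equation}\label{E:sum}
F(a+sp,a'+s'p)=\max\{F_q(a,a'),\log(s/s')\}.
\end{equation}

\emph{Step 3: gauge midpoints.} Let $x=a+sp$ and $y=a'+s'p$ be as in the statement. By (\ref{E:faceG}), $G(x,y)=b+\sqrt{ss'}\,p$ with $b\in\Omega_q$. For $c\in\Omega_q$ and $N>0$ put $z=c+Np$. Contractivity gives
$$d_H(G(x,y),z)\leq\tfrac12d_H(x,z)+\tfrac12d_H(y,z).$$
By (\ref{E:sum}), $d_H(x,z)$ equals $F_q(a,c)+\log(N/s)$ for large $N$, and $F_q(c,a)+\log(s/N)$ for small $N$. The other two distances behave in the same way, and in both cases the logarithms cancel. Hence $b$ is a gauge midpoint of $a$ and $a'$ in $\Omega_q$.

Now take $a\in\Omega_q$, apply this to $x=(a+\ve q)+\ve p$ and $y=e$, and pass to the limit. We find that $Sa$ is a gauge midpoint of $a$ and $q$. By (\ref{E:mono}), $S$ is order preserving on $\Omega_q$. Lemma \ref{L:root} shows that $W_q$ is a JB-algebra. So is $A=W_q\oplus\R p$, and $\psi$ is its second coordinate. The last assertion follows from the preceding paragraph and Lemma \ref{L:unique}.
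\end{proof}

We can now take powers of a single element, relative to any base point.

\begin{lemma}\label{L:powers}
There are continuous maps $(x,u)\mapsto Q_x(u)$ and $(x,u)\mapsto T_x(u)$ from $\Omega\times V$ to $V$ such that, as $t\to0$,
\begin{equation}\label{E:taylor}
G(x+tu,x)=x+\frac t2u-\frac{t^2}8Q_x(u)+\frac{t^3}{16}T_x(u)+O(t^4).
\end{equation}
They satisfy
\begin{equation}\label{E:cubes}
\frac d{ds}\Big|_{s=0}Q_{x+su}(u)=-T_x(u),\qquad\frac d{ds}\Big|_{s=0}Q_x\big(u+sQ_x(u)\big)=2T_x(u).
\end{equation}
The map $Q=Q_e$ is even, has values in $\overline\Omega$, and satisfies {\rm(Q1)}. If $u\geq0$, $\phi\in K$, and $\phi(u)=0$, then $\phi(Q(u))=0$.
\end{lemma}

\begin{proof}
Given $u\in V$, take any state $\psi$ that minimizes $u$, and form the algebra $A$ of Proposition \ref{P:face}. Then $u-\psi(u)e\in P$. Any two points of $\Omega$ in the span of $e$ and $u$ satisfy the hypothesis of that proposition. So for small real $s,t$,
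$$G(e+su+tu,e+su)=(e+su)^{1/2}(e+su+tu)^{1/2}\quad\text{in }A.$$
This gives (\ref{E:taylor}) at $e$, with $Q_e(u)=u^2$ and $T_e(u)=u^3$. These coefficients lie in $V$ because $V$ is closed. It also gives $Q_{e+su}(u)=u^2(e+su)^{-1}$, and hence the first formula of (\ref{E:cubes}) at $e$.

For small $s$ the function $\lambda+s\lambda^2$ increases on the spectrum of $u$, so $\psi$ also minimizes $u+su^2$. Thus $Q(u+su^2)=(u+su^2)^2$ in the same algebra $A$, which gives the second formula. The assertions about $Q$ can likewise be read off in $A$; for the last one take $\psi=\phi$.

The base point $e\in\Omega$ was arbitrary, so (\ref{E:taylor}) and (\ref{E:cubes}) hold at every $x$. By the binomial series, the coefficients and the remainder in (\ref{E:taylor}) are bounded locally uniformly in $(x,u)$. Hence $Q_x(u)$, and then $T_x(u)$, is a locally uniform limit of continuous functions.
\end{proof}

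The algebra $A$ depends on $u$, and it remains to show that $Q$ is quadratic. Contractivity gives this only up to a scalar term.

\begin{lemma}\label{L:mod}
For each $x\in\Omega$, the map $Q_x$ satisfies the parallelogram law modulo $\R x$.
\end{lemma}

\begin{proof}
We may take $x=e$. For $\chi\in K$ let $v_\chi(h)=\chi(Q(h))-\chi(h)^2$. By (\ref{E:taylor}), uniformly in $\chi$,
$$2\log\chi(G(e+th,e))=\log\chi(e+th)-\tfrac14t^2v_\chi(h)+O(|t|^3).$$
Recall that $d_H(y,y')$ is the oscillation of $\log\chi(y)-\log\chi(y')$ over $K$. Given $h,u\in V$, define continuous functions on $K$ by
$$g(\chi)=\chi(u)\chi(h)+\tfrac12\chi(u)^2,\qquad\Delta(\chi)=v_\chi(h+u)-v_\chi(h).$$
Apply contractivity to the pairs $(e+t(h+u),e)$ and $(e+th,e)$, and divide by $|t|/2$. For both signs of $t$ we get
$$\osc\big(u-tg-\tfrac14t\Delta\big)\leq\osc(u-tg)+O(t^2).$$
Let $\phi$ maximize $u$ and let $\psi$ minimize $u$. Suppose for the moment that $h$ is constant on the set of maximizing states of $u$, and also on the set of minimizing states. Then so is $g$, and compactness of $K$ gives
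$$\osc(u-tg)=\osc u-t\big(g(\phi)-g(\psi)\big)+o(t).$$
Evaluating $u-tg-\frac14t\Delta$ at $\phi$ and $\psi$, we find $-t(\Delta(\phi)-\Delta(\psi))\leq o(t)$. Since $t$ can have either sign,
\begin{equation}\label{E:Delta}
\Delta(\phi)=\Delta(\psi).
\end{equation}

Now fix $a\in V$ and put $Y(h)=Q(h+a)+Q(h-a)-2Q(h)$. By (Q1), $Y$ induces a continuous even map of the Banach space $(V/\R e,\osc)$ into itself. We verify the hypothesis of Lemma \ref{L:MU}. Given arbitrary $h,u$, let $w=Y(h+u)-Y(h)$, and let $E$ be the span of $a,h,u,w$.

Let $u'\in E$ be a point at which the convex function $\osc|_E$ is differentiable. The maximizing states $\phi$ of $u'$ then all agree on $E$, as do the minimizing states $\psi$, and the gradient is $(\phi-\psi)|_E$. So (\ref{E:Delta}) applies to $u'$ together with each of $h$, $h+a$, and $h-a$. Since
$$v_\chi(k+a)+v_\chi(k-a)-2v_\chi(k)=\chi(Y(k))-2\chi(a)^2\qquad(k\in V),$$
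we obtain $(\phi-\psi)(Y(h+u')-Y(h))=0$. By continuity of $Y$, every limit of such gradients as $u'\to u$ annihilates $w$. The subdifferential of $\osc|_E$ at $u$ is the closed convex hull of these limits \cite[Theorem 25.6]{Ro}. Hence every functional on $V/\R e$ that norms $u$ annihilates $w$. By Lemma \ref{L:MU}, $Y(h)-2Q(a)\in\R e$.
\end{proof}

We control the scalar term by comparing the two expressions for the cube in (\ref{E:cubes}).

\begin{lemma}\label{L:quadratic}
The map $Q$ satisfies the parallelogram law.
\end{lemma}

\begin{proof}
If $\dim V\leq2$, this follows from $Q(re+su)=r^2e+2rsu+s^2Q(u)$. Assume $\dim V\geq3$. Fix a state $\omega$ and write
$$Q_x(u)=B_x(u)+\gamma_x(u)x,\qquad\gamma_x(u)=\omega(Q_x(u))/\omega(x).$$
By Lemma \ref{L:mod} each $B_x$ is a continuous quadratic map. Let $B(\cdot,\cdot)$ be the symmetric bilinear map with $B(u,u)=B_e(u)$, and put $\gamma=\gamma_e$. It suffices to prove that $\gamma$ is a quadratic form on each finite dimensional subspace $E$ with $e\in E$ and $\dim E\geq3$.

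Let $\ell\in V^*$ satisfy $\ell(e)=0$. By the first formula of (\ref{E:cubes}), the derivative
$$Z_x(u)=\frac d{ds}\Big|_{s=0}\ell(B_{x+su}(u))$$
exists and is continuous in $x$, and
\begin{equation}\label{E:Z}
Z_e(u)=-\ell(T_e(u))-\gamma(u)\ell(u).
\end{equation}
For $u\in E$ and a smooth function $\eta$ with compact support in $E\cap\Omega$, integration by parts in the direction $u$ gives
$$\int_EZ_x(u)\eta(x)\,dx=-\int_E\ell(B_x(u))\,\partial_u\eta(x)\,dx.$$
The right side is a cubic form in $u$. Letting $\eta$ tend to the point mass at $e$, we conclude that $Z_e$ is a cubic form on $E$.

By (Q1), $\ell(B(u,e))=\ell(u)$. The second formula of (\ref{E:cubes}) therefore gives
$$\ell(T_e(u))=\ell\big(B(u,Q(u))\big)=\ell\big(B(u,B(u,u))\big)+\gamma(u)\ell(u).$$
Substituting in (\ref{E:Z}), we find that
$$2\gamma(u)\ell(u)=-Z_e(u)-\ell\big(B(u,B(u,u))\big)$$
is a cubic form on $E$. Choose two such functionals $\ell_1,\ell_2$ that are linearly independent on $E$. The polynomials $p_i=\gamma\ell_i$ satisfy $p_1\ell_2=p_2\ell_1$, so $\ell_1$ divides $p_1$. Being continuous, $\gamma$ equals the quadratic form $p_1/\ell_1$ on $E$.
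\end{proof}

\begin{theorem}\label{T:hilbert}
If $(\PO,d_H)$ has a contractive $2$-mean, then $\Omega$ is a JB-cone, and the mean of the rays through $x$ and $y$ is the ray through $x\#y$.
\end{theorem}

\begin{proof}
Let $G$ be the normalized lift of the mean, and suppose that $u\geq0$, $\phi\in K$, and $\phi(u)=0$. By Lemmas \ref{L:powers} and \ref{L:quadratic}, $\phi\circ Q$ is a positive semidefinite quadratic form that vanishes at $u$. The Cauchy--Schwarz inequality gives (Q2). Thus $Q$ is a square map, and $\Omega$ is a JB-cone by Proposition \ref{P:square}.

Let $x\in\Omega$ and let $\psi$ minimize $x$. By Proposition \ref{P:face}, $m=G(x,e)$ is the square root of $x$ in $A$. Since $\psi$ also minimizes $m$, the element $Q(m)$ is the square of $m$ in $A$, namely $x$. Hence $G(x,e)=x^{1/2}$ in $V$.

For general $y$, put $U=U_{y^{1/2}}$ and apply this to the mean $U^{-1}G(U\,\cdot,U\,\cdot)$. It yields the same product on $V$, by uniqueness of the square map. We obtain $G(x,y)=U((U^{-1}x)^{1/2})=x\#y$.
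\end{proof}

\section{Barycenters and the Classification}
We turn to existence. In a JB-cone define
$$\log_xy=\frac d{dt}\Big|_{t=0}x\#_ty=U_{x^{1/2}}\log(U_{x^{-1/2}}y).$$
This map is uniformly continuous on $d_T$-bounded sets, and $\|\log_xy\|_x=d_T(x,y)$. Hence the Bochner integral $N_\mu(x)=\int\log_xy\,d\mu(y)$ exists for $\mu\in\Pro^1(\Omega,d_T)$.

For $C^*$-algebras the next proposition is contained in \cite{LL14,LL17,La,LP,La2}. The proof below covers all JB-algebras. It uses cyclic products of two-variable means as in \cite{LP}, and a differential inequality at a maximizing state in the spirit of \cite{GQ}.

\begin{proposition}\label{P:karcher}
Let $\Omega$ be a JB-cone. For each $\mu\in\Pro^1(\Omega,d_T)$ the Karcher equation $N_\mu(x)=0$ has a unique solution $\Lambda(\mu)\in\Omega$. For every coupling $\pi$ of $\mu$ and $\nu$,
\begin{equation}\label{E:funk}
F(\Lambda(\mu),\Lambda(\nu))\leq\int F\,d\pi.
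\end{equation}
The map $\Lambda$ is a contractive barycentric map and is monotonic for the stochastic order.
\end{proposition}

\begin{proof}
Given $x,x'\in\Omega$, choose $\phi\in K$ with $\phi(x)/\phi(x')=M(x/x')$. By (\ref{E:convex}),
$$\log\phi(x\#_ty)-\log\phi(x'\#_ty')\leq(1-t)F(x,x')+tF(y,y'),$$
with equality at $t=0$. Differentiating there gives
$$\frac{\phi(\log_xy)}{\phi(x)}-\frac{\phi(\log_{x'}y')}{\phi(x')}\leq F(y,y')-F(x,x').$$
Integrating against $\pi$, we obtain
\begin{equation}\label{E:key}
F(x,x')\leq\int F\,d\pi+\|N_\mu(x)\|_x+\|N_\nu(x')\|_{x'}.
\end{equation}
This proves (\ref{E:funk}), and hence contractivity, wherever solutions exist. With $\mu=\nu$ and the diagonal coupling it proves uniqueness.

Suppose that $\mu=\frac1n\sum_{i=1}^n\delta_{y_i}$, and fix a closed $d_T$-ball containing the $y_i$. For $0<t<1$, the map $x\mapsto(\cdots(x\#_ty_1)\cdots)\#_ty_n$ is a strict contraction of this ball by (\ref{E:convex}). It equals $x+ntN_\mu(x)+o(t)$ uniformly on the ball. Its fixed point $x_t$ therefore satisfies $N_\mu(x_t)\to0$ as $t\to0$. By (\ref{E:key}) the family $x_t$ is Cauchy, and its limit is a solution.

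A general $\mu$ is the law of a Borel map $y:[0,1]\to\Omega$ with separable range. Choose step functions $y_n$, constant on dyadic intervals, with $\int_0^1d_T(y_n,y)\to0$. The solutions $x_n$ for their laws converge to some $x$ by (\ref{E:funk}). The functions $\log_{x_n}y_n$ are uniformly integrable and converge in measure to $\log_xy$. Hence $N_\mu(x)=0$.

By (\ref{E:funk}), the means $\Lambda(\frac1n\sum_i\delta_{y_i})$ are monotonic in $y_1,\dots,y_n$. On a normal cone, a contractive barycentric map with this property is monotonic on all of $\Pro^1(\Omega)$ \cite[Proposition 5.2 and Theorem 6.14]{La}.
\end{proof}

We can now state the classification.

\begin{theorem}\label{T:main}
For an open normal cone $\Omega$ in a real Banach space, the following are equivalent.
\begin{itemize}
\item[(1)] $\Omega$ is the cone of positive invertible elements of a JB-algebra.
\item[(2)] $(\PO,d_H)$ carries a contractive barycentric map.
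\item[(3)] $(\PO,d_H)$ carries a contractive $2$-mean.
\item[(4)] $(\Omega,d_T)$ carries a contractive barycentric map.
\item[(5)] $(\Omega,d_T)$ carries a contractive $2$-mean.
\item[(6)] $\Omega$ carries a monotonic $2$-mean with $G(sx,ty)=\sqrt{st}\,G(x,y)$ for all $s,t>0$.
\end{itemize}
In this case the means in {\rm(3)}, {\rm(5)}, and {\rm(6)} are unique and are given by $x\#y$. The Karcher barycenter serves in {\rm(2)} and {\rm(4)}, and it is monotonic on $\Pro^1(\Omega)$.
\end{theorem}

\begin{proof}
Assume (1). Then (6) holds for $\#$, and (4) is Proposition \ref{P:karcher}. For (2), identify $\PO$ with a slice of $\Omega$ and send $\mu$ to the ray through $\Lambda(\mu)$. Adding (\ref{E:funk}) to the same inequality for the reversed coupling shows that this map is contractive for $d_H$.

The formula $G(x,y)=\beta(\frac12\delta_x+\frac12\delta_y)$ gives $(2)\Rightarrow(3)$ and $(4)\Rightarrow(5)$. A mean as in (6) satisfies $F(G(x,y),G(x',y'))\leq\frac12F(x,x')+\frac12F(y,y')$, so it is $d_T$-contractive. Theorems \ref{T:hilbert} and \ref{T:thompson} give $(3)\Rightarrow(1)$, $(5)\Rightarrow(1)$, and uniqueness.
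\end{proof}

In particular, on any one $C^*$-algebra the geometric mean is determined by idempotence, monotonicity, and joint homogeneity. Congruence invariance and concavity are consequences.

\begin{corollary}\label{C:domains}
Let $\mathcal D$ be a bounded convex domain in a real Banach space, equipped with its Hilbert metric.
\begin{itemize}
\item[(i)] $\mathcal D$ admits a conical geodesic bicombing if and only if the cone over $\mathcal D$ is a JB-cone. In finite dimensions this means that the cone is symmetric.
\item[(ii)] If $\mathcal D$ is a Busemann space, then it is projectively equivalent to the open unit ball of a Hilbert space.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The midpoint map of a conical bicombing is a contractive $2$-mean. Conversely, the curves $x\#_ty$ form a conical bicombing by (\ref{E:convex}). The finite dimensional JB-cones are the symmetric cones, by the Koecher--Vinberg theorem \cite{FK}.

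(ii) The geodesics of a Busemann space are unique and form a conical bicombing. So the cone is a JB-cone, and the curves $x\#_ty$ project to straight segments. Hence $u^2$ lies in the span of $u$ and $e$ for every $u$. A commutative algebra with this property splits as $\R e\oplus H$, with $uv=\langle u,v\rangle e$ on $H$ for a symmetric bilinear form. Here $\langle u,u\rangle=\|u\|^2$, so $H$ is a Hilbert space and $\Omega=\{te+u:u\in H,\ t>\|u\|\}$.
\end{proof}

\begin{remark}
By Miesch's Cartan--Hadamard theorem \cite{Mi}, a complete simply connected length space with a convex local geodesic bicombing has a global convex one. A Hilbert or Thompson geometry that is nonpositively curved in this local sense therefore also comes from a JB-cone.
\end{remark}

\begin{example}
The only polyhedral symmetric cones are the orthants. Thus a polytope carries a contractive barycentric map for its Hilbert metric only if it is a simplex.

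For a second example, let $\Omega$ be the cone of positive definite Hermitian Toeplitz $n\times n$ matrices, $n\geq3$. Structure preserving geometric means of such matrices are studied in \cite{BIJV}. The extreme rays of $\overline\Omega$ form a circle. Those of the dual cone of nonnegative trigonometric polynomials form a family of dimension $n-1$. So $\Omega$ is not symmetric, and no Toeplitz-valued $2$-mean on $\Omega$ is both monotonic and jointly homogeneous.
\end{example}

\section{Future Work}
Theorem \ref{T:main} determines a contractive barycentric map on the measures $\frac12\delta_x+\frac12\delta_y$, but says little about its other values. We do not know whether every contractive barycentric map on a JB-cone is monotonic. For a cone that is not a JB-cone, one can ask for the least Lipschitz constant of a barycentric map, and whether it is bounded independently of the cone. It would also be interesting to know whether a constant close to $1$ forces a cone to be close to a JB-cone, uniformly in the dimension.

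\end{document}
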